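\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\setlist{itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}

\newcommand{\minplus}{\mbox{$(\min,+)$}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\prob}[1]{\mathrm{Pr}\left\{#1\right\}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Greedy Beats Pure Dynamic Programming\\ by a Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pure dynamic programming (DP) algorithms, whose recursions use only minima
and sums, are known to need exponential time for the minimum spanning tree
problem, which the greedy algorithm solves exactly. We determine how well
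they can \emph{approximate} this problem. With $s\geq n^5$ operations on
$n$-vertex graphs, the best possible factor is
$(\frac12+o(1))\ln(n/\ln s)$. For the metric travelling salesman problem it
is $(1+o(1))\ln(n/\ln s)$. So the approximation thresholds of polynomial time
pure DP for these problems are $\frac12\ln n$ and $\ln n$, and every constant
factor requires $2^{\Omega(n)}$ operations.
\end{abstract}

\section{Introduction and result}

Once the input size is fixed, a \emph{pure} DP algorithm for a minimization
problem unrolls into a \minplus\ \emph{circuit}. The inputs of such a circuit
are variables and nonnegative constants, and each gate computes the minimum or
the sum of its two predecessors. The algorithms of Floyd and Warshall for
shortest paths, of Held and Karp for the travelling salesman
problem~\cite{HK}, and of Dreyfus and Wagner for Steiner trees~\cite{DW} are
all of this kind. The number of gates is the number of operations performed.

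Jukna and Seiwert~\cite{JS19} proved that such circuits need
$2^{\Omega(\sqrt n)}$ gates for the minimum spanning tree problem, although
Kruskal's greedy algorithm~\cite{Kr} solves it quickly. This leaves open
whether pure DP is really bad at the problem, or merely misses the exact
optimum. In this paper, we find the asymptotically optimal trade-off between
the number of operations and the quality of the answer.

Let $x$ assign nonnegative weights to the edges of the complete graph $K_n$ on
$[n]=\{1,\dots,n\}$. Let $\MST_n(x)$ be the minimum weight of a spanning tree.
Let $\TSP_n(x)$ be the minimum weight of a closed walk visiting all vertices;
this is the travelling salesman problem in the shortest path metric of~$x$. We
have
\begin{equation}\label{eq:double}
 \MST_n(x)\leq \TSP_n(x)\leq 2\,\MST_n(x)\,,
\end{equation}
so the greedy algorithm approximates $\TSP_n$ within the factor~$2$. A circuit
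$C$ \emph{approximates} a function $f$ \emph{within the factor} $r$ if
$f(x)\leq C(x)\leq r f(x)$ for all nonnegative~$x$. Let $\rho(f,s)$ be the
infimum of the factors achieved by \minplus\ circuits with at most $s$ gates.

\begin{thm}\label{thm:main}
Let $s\geq n^5$ and $\lambda=n/\ln s$. Then
\[
 \rho(\MST_n,s)=\left(\tfrac12+o(1)\right)\ln\lambda
 \qquad\mbox{and}\qquad
 \rho(\TSP_n,s)=(1+o(1))\ln\lambda\,,
\]
where $o(1)$ tends to $0$ as $\lambda\to\infty$, uniformly in $n$ and~$s$.
\end{thm}

For spanning trees, the theorem says in particular the following.
\begin{itemize}
\item The best factor achievable in polynomial time is $(\frac12+o(1))\ln n$.
\item For fixed $0<\alpha<\frac12$, the factor $(\frac12-\alpha)\ln n$ can be
 achieved with $\exp(n^{2\alpha+o(1)})$ operations, and not with fewer.
\item Every constant factor, however large, requires $2^{\Omega(n)}$
 operations.
\end{itemize}
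The last statement also holds for $\TSP_n$, and for Steiner trees with $n$
terminals, since $\MST_n$ is a special case of that problem. So no pure DP
algorithm avoids the exponential running times of~\cite{HK,DW}, even if it only
has to come within a constant factor of the optimum. It does not help to
require correctness only on metric weights, because $O(n^3)$ gates suffice to
replace $x$ by its shortest path metric.

\paragraph{Earlier lower bounds}
Exponential bounds for the \emph{exact} solution of the travelling salesman and
directed spanning tree problems go back to Jerrum and Snir~\cite{JeS}. The bound
of~\cite{JS19} for undirected spanning trees was raised to $2^{\Omega(n)}$ by
Chattopadhyay, Datta, Ghosal and Mukhopadhyay~\cite{CDGM}. Kluk and
Nederlof~\cite{KN} treat exact connectivity problems on graphs of small
pathwidth. These proofs split a solution into two edge-disjoint parts computed
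independently of each other. An approximating circuit may count an edge several
times, and then the parts need not be disjoint: one of them can contain the
whole tree.

Lower bounds for \emph{approximating} circuits were first proved by Jukna and
Seiwert~\cite{JS20}; see also the book~\cite{Ju}. For minimization, they show
that any finite factor requires as many gates as a monotone Boolean circuit for
the underlying decision problem. This yields hard matroids by counting. But it
gives no superpolynomial bound for $\MST_n$ or $\TSP_n$, because graph
connectivity has monotone circuits of size $O(n^3)$. We are not aware of any
earlier superpolynomial bound for $\MST_n$ even with the factor~$2$.

\paragraph{Cuts versus cycles}
Our lower bound tests the circuit on only two kinds of weights. For
$S\subseteq[n]$, let $x^S$ give weight $1$ to the edges \emph{crossing} $S$
(having exactly one endpoint in $S$), and weight $0$ to all others. We call $S$
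a \emph{cut} if $S\neq\emptyset,[n]$. For a Hamiltonian cycle $H$, let $x^H$
give weight $1$ to the edges of $H$, and weight $\infty$ to all others.

\begin{thm}\label{thm:lower}
For every $\eps>0$ there is a $\lambda_0$ with the following property. Let $C$
be a \minplus\ circuit with at most $s$ gates, $s\geq2$, and with no constants
other than~$0$. Suppose that $C(x^S)\geq 2$ for every cut $S$, and that
$C(x^H)\leq rn$ for every Hamiltonian cycle~$H$. If
$\lambda=n/\ln s\geq\lambda_0$, then $r\geq(1-\eps)\ln\lambda$.
\end{thm}

The idea is that a small circuit has to pay separately for cuts of different
sizes. An edge of $H$ bounds arcs of $H$ of all lengths. We will show that a
small circuit can, on average, take advantage of this for only one scale of
lengths each time it counts the edge. There are about $\ln\lambda$ scales.

\paragraph{An optimal pure DP algorithm}
Attaching the vertices one by one, each to its nearest predecessor, is a pure DP
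algorithm. It is known from the analysis of insertion heuristics and of online
Steiner trees that this gives the factor $O(\log n)$~\cite{RSL,IW}. We connect
the first $k$ vertices optimally, try several random orders, and determine the
resulting constant.

\begin{thm}\label{thm:upper}
Let $k\geq\ln n$ be an integer such that $\Lambda=\ln(n/k)$ is sufficiently
large. Then $\MST_n$ can be approximated within the factor
$\frac12\Lambda+O(\sqrt\Lambda)$ by a \minplus\ circuit with
$O(3^kn^3\log^2n)$ gates.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ approximates $\MST_n$ within $r$ then, by~\eqref{eq:double}, $C+C$
approximates $\TSP_n$ within $2r$. So it is enough to prove the upper bound for
$\MST_n$, with one gate to spare, and the lower bound for $\TSP_n$. The former
is Theorem~\ref{thm:upper} with $k=\lceil\frac15\ln s\rceil$; that circuit has
$O(s^{0.82}\log^2 s)=o(s)$ gates.

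For the latter, let $C$ approximate $\TSP_n$ within~$r$. Replacing all constants
by $0$ turns $C(x)$ into $\lim_{t\to\infty}C(tx)/t$, which achieves the same
factor. So assume that all constants are~$0$. A closed walk through all
vertices crosses every cut at least twice, whence $C(x^S)\geq2$. Now give weight
$1$ to the edges of $H$, and weight $rn+1$ to the others. The value of $C$ is a
minimum of sums of variables, and here it is at most~$rn$. A minimal sum
therefore uses only edges of $H$, whence $C(x^H)\leq rn$.
Theorem~\ref{thm:lower} applies.
\end{proof}

\paragraph{Other kinds of circuits}
Theorem~\ref{thm:lower} also applies to monotone Boolean circuits for graph
connectivity: read $\vee$ as $\min$ and $\wedge$ as $+$, and double the output.
It shows that such a circuit with $s$ gates has formal degree at least
$(\frac12-o(1))\,n\ln(n/\ln s)$. On the other hand, $O(n^3)$ gates compute
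$\MST_n$ exactly if either subtraction~\cite{FGK} or the maximum
operation~\cite{JS21} is allowed along with $\min$ and~$+$. Our proof does not
cover circuits that may multiply by arbitrary positive constants, a model
studied by Hertrich and Stargalla~\cite{HS}.

\section{Proof of Theorem~\ref{thm:lower}}

A \emph{demand} is a function $\phi\colon 2^{[n]}\to\{0,1,2\}$. A multiset $A$
of edges \emph{meets} $\phi$ if every $S\subseteq[n]$ is crossed by at least
$\phi(S)$ edges of~$A$. Edges of a multiset are always counted with their
multiplicities.

Fix a circuit $C$ as in the theorem. If $g$ is a gate, and $h$ is a gate or the
constant $0$, then
\[
 \phi_{g,h}(S)=\min\left\{2,\ \max\{0,\ g(x^S)-h(x^S)\}\right\}
\]
is a demand, since gates take integer values on~$x^S$. We call these the
\emph{demands of the circuit}. There are at most $s(s+1)$ of them, and they do
not depend on any cycle. The following lemma is a variant, with many parts
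instead of two, of the decompositions of Hyafil~\cite{Hy} and
Valiant~\cite{Va}.

\begin{lem}\label{lem:dec}
Let $2\leq m\leq n$. For every Hamiltonian cycle $H$, there are $t\leq 6rn/m$
demands $\phi_1,\dots,\phi_t$ of the circuit, and multisets $A_1,\dots,A_t$ of
edges of $H$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $A_i$ meets $\phi_i$, and $|A_i|\leq m$, for every $i$;
\item $|A_1|+\dots+|A_t|\leq rn$;
\item $\phi_1(S)+\dots+\phi_t(S)\geq 2$ for every cut $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Unfold the circuit into a tree, starting at the output. At a $+$ gate keep both
predecessors. At a $\min$ gate keep one predecessor attaining the minimum
on~$x^H$. Call a leaf \emph{proper} if it holds a variable. The tree has
$N=C(x^H)\leq rn$ proper leaves, and they all hold edges of~$H$. On \emph{every}
weighting, the gate at an inner node has value at most the sum of the values at
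its children, with equality if there are two children. Applying this to the cuts
$S=\{v\}$, we see that each vertex is incident to at least two of the $N$ edges.
So $N\geq n$.

Call a node \emph{big} if it has more than $m/2$ proper leaves below it. The big
nodes form a subtree containing the root, and they are all gates. This subtree
has fewer than $2N/m$ \emph{ends} (nodes with no big child), and still fewer
\emph{forks} (nodes with two big children). Its other nodes form at most $4N/m$
maximal chains, each lying directly above an end or a fork.

For each end we form one part. If $g$ is its gate, we take $h=0$, and let $A$
consist of the at most $m$ proper leaves below the end. Each node of a chain has
at most $m/2$ proper leaves hanging off the chain. So we can cut every chain into
segments with at most $m$ hanging proper leaves each, such that all segments but
the last have more than $m/2$ of them. For each segment we form one part: $g$ is
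the gate at its top node, $h$ is the gate at the big child of its bottom node,
and $A$ consists of its hanging proper leaves. The demand of a part is
$\phi_{g,h}$.

The parts partition the proper leaves, which gives~(ii). At most $2N/m$ parts
have more than $m/2$ leaves, and every other part is the last segment of a chain.
So $t\leq 6N/m$. For each part, $g(x)\leq h(x)+\sum_{e\in A}x_e$ holds for all
$x$, and taking $x=x^S$ gives~(i). Finally, values add up exactly at the forks.
So the differences $g(x^S)-h(x^S)$, summed over all parts, telescope to
$C(x^S)\geq 2$. This gives~(iii).
\end{proof}

We next define a measure of demands which is large for the constant demand, but
small for every demand of the circuit that few edges of a typical cycle can
meet. We may assume $\eps<1/17$, and will prove $r\geq(1-17\eps)\ln\lambda$. The
following constants depend on $\eps$ only:
\[
 G=\left\lceil\frac{400}{\eps^2}\right\rceil,\qquad
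 R=G^{\lceil1/\eps\rceil},\qquad
 \theta=\frac{\eps}{4R^2\,4^R},\qquad
 \theta_j=\theta^{3^{R-j}}\ \ (0\leq j\leq R),\qquad
 \delta=\frac{\theta_0}{3R}\,.
\]
Thus $\theta_0<\theta_1<\dots<\theta_R=\theta$ and $\theta_{j-1}=\theta_j^3$. Let
$B\geq1$ be an integer, to be chosen later, and put $c_b=(RG)^b$ and $L=c_B$. We
assume that
\begin{equation}\label{eq:L}
 L\leq\theta_0^2\,n/4\,.
\end{equation}
This implies $2L\leq n$ and $\delta n\geq4$. Let $\mathbf S_\ell$ be a uniformly
random $\ell$-element subset of $[n]$, and define
\[
 \mu_b(\phi)=\sum_{k\leq R,\ k\text{ odd}}\frac1k\,\E\,\phi(\mathbf S_{kc_b})\,,
 \qquad\qquad
 \mu(\phi)=\sum_{b=0}^{B-1}\mu_b(\phi)\,.
\]

\begin{lem}\label{lem:main}
Let $\phi$ be a demand, and let $H$ be a uniformly random Hamiltonian cycle. With
probability at least $1-\exp(-\eps^2\delta^2n/(72LB^2))$, every multiset $A$ of
edges of $H$ that meets $\phi$ has
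\[
 |A|\geq(1-3\eps)\min\{\mu(\phi),\delta\}\,n-\eps\delta n\,.
\]
\end{lem}

Let us first derive the theorem. Take the largest $B$ with
$L\leq\lambda/\ln^3\lambda$. If $\lambda$ is large enough, then
$1\leq B\leq\ln\lambda$, condition~\eqref{eq:L} holds, and
$\ln L\geq(1-\eps)\ln\lambda$. Moreover, $n/(LB^2)\geq\ln s\cdot\ln\lambda$, so
the failure probability in Lemma~\ref{lem:main} is smaller than $s^{-3}$. Hence
there is a cycle $H$ for which the conclusion holds for all demands of the
circuit at once.

Apply Lemma~\ref{lem:dec} to this $H$ with $m=\delta n/2$; then
$t\leq 12r/\delta$. Since $|A_i|\leq m<(1-4\eps)\delta n$, we must have
$\mu(\phi_i)<\delta$. Therefore $(1-3\eps)\mu(\phi_i)n\leq|A_i|+\eps\delta n$ for
every $i$, and summing gives
\[
 (1-3\eps)\sum_{i=1}^t\mu(\phi_i)\leq(1+12\eps)\,r\,.
\]
On the other hand, by~(iii) and since $\ln(RG)\leq(1+\eps)\ln R$,
\[
 \sum_{i=1}^t\mu(\phi_i)\geq B\sum_{k\leq R,\ k\text{ odd}}\frac2k
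 \geq B\ln R\geq\frac{\ln L}{1+\eps}\geq\frac{1-\eps}{1+\eps}\ln\lambda\,.
\]
Together, these give $r\geq(1-17\eps)\ln\lambda$.

\medskip
It remains to prove Lemma~\ref{lem:main}. We need some facts about a \emph{random
arrangement}, that is, a uniformly random bijection $\sigma$ from a finite set of
positions to a set of vertices. Part~(a) below is a Brascamp--Lieb inequality for
permutations; see Carlen, Lieb and Loss~\cite{CLL} and Barthe, Cordero-Erausquin,
Ledoux and Maurey~\cite{BCLM}. We include the short semigroup proof from the
latter line of work. Part~(c) is an analogue of the maximal correlation bound of
Dembo, Kagan and Shepp~\cite{DKS}.

\begin{lem}\label{lem:perm}
Let $f_1,\dots,f_N$ be real functions of a random arrangement. Suppose that $f_i$
depends only on the positions in a set $P_i$, and that no position lies in more
than $d$ of these sets.
\begin{enumerate}[label=\rm(\alph*)]
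\item $\E\exp\big(\sum_if_i\big)\leq\prod_i\big(\E\exp(2df_i)\big)^{1/(2d)}$.
\item If each $f_i$ ranges over an interval of length $\Delta$, then for $u>0$,
\[
 \prob{\textstyle\sum_i(f_i-\E f_i)\leq-u}\leq\exp\big(-u^2/(dN\Delta^2)\big)\,.
\]
\item Let $f$ depend only on the positions in $P$, and let $g$ be invariant under
 all permutations of the positions in $Q\supseteq P$. If $|Q|\geq t|P|$ for an
 integer $t\geq1$, then $\Cov(f,g)\leq\sqrt{(2/t)\,\Var f\cdot\Var g}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a transposition $\tau$ of positions, let $F^\tau(\sigma)=F(\sigma\tau)$,
and put $DF=\sum_\tau(F^\tau-F)$. This sum is unchanged if we transpose vertices
instead of positions. Hence $D$ preserves the property of depending only on the
positions in~$P_i$. So for $z\geq0$, the function $F_i=\euler^{zD}\exp(2df_i)$ is
positive and depends only on these positions. It tends to the constant
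$\E\exp(2df_i)$ as $z\to\infty$. Let $\Pi=\prod_iF_i^{1/(2d)}$. For each $\tau$,
at most $2d$ of the ratios $F_i^\tau/F_i$ differ from~$1$. By the inequality of
arithmetic and geometric means,
\[
 \frac{\partial\Pi}{\partial z}
 =\Pi\sum_\tau\frac1{2d}\sum_i\Big(\frac{F_i^\tau}{F_i}-1\Big)
 \geq\Pi\sum_\tau\Big(\frac{\Pi^\tau}{\Pi}-1\Big)=D\Pi\,.
\]
Since $\E\,D\Pi=0$, the expectation $\E\,\Pi$ is nondecreasing in~$z$. Its values
at $z=0$ and $z=\infty$ are the two sides of~(a).

(b) By (a) and Hoeffding's lemma~\cite{Ho}, for $z>0$ we have
$\E\exp(-z\sum_i(f_i-\E f_i))\leq\exp(z^2dN\Delta^2/4)$. Apply Markov's
inequality with $z=2u/(dN\Delta^2)$.

(c) Permuting the positions in $Q$, we obtain copies $f_1,\dots,f_t$ of $f$ that
depend on disjoint sets of positions and have the same covariance with~$g$. Apply
(a) with $d=1$ to the functions $z(f_i-\E f_i)$, and compare the terms of order
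$z^2$ as $z\to0$. This gives $\Var(\sum_if_i)\leq2t\,\Var f$. Now use the
Cauchy--Schwarz inequality for $\Cov(f,g)=\Cov(\frac1t\sum_if_i,\,g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Lowering one value of $\phi$ by $1$ lowers $\mu(\phi)$ by at most
$1/n\leq\delta$, and a multiset meeting $\phi$ also meets the lowered demand. So
if $\mu(\phi)>2\delta$, we can lower $\phi$ until
$\delta\leq\mu(\phi)\leq2\delta$. We may therefore assume
$\mu:=\mu(\phi)\leq2\delta$. Write $\mu_b=\mu_b(\phi)$.

Generate $H$ by a random arrangement of $[n]$ on $n$ cyclically ordered
positions. For $0\leq b<B$, an \emph{arc of level} $b$ is a block of $kc_b$
consecutive positions, where $k\leq R$ is odd. We divide it into $k$ \emph{cells}
of $c_b$ consecutive positions each. Arcs and unions of cells will be identified
with the sets of vertices they hold. Exactly two edges of $H$ cross an arc; we
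call them its \emph{boundary edges}.

We will give weights to the arcs so that the arcs with a given boundary edge
rarely have total weight above~$1$. Concentric arcs have different boundary
edges. Our plan is therefore to locate the cells responsible for the demand of an
arc, and to give the arc a weight only if its middle cell is one of them. The way
we locate these cells is in the spirit of the $\Delta$-system method~\cite{Fu}.

Fix a level~$b$. For a set $S$ of $jc_b$ vertices, $0\leq j\leq R$, let
\[
 q(S)=\sum_{j\leq k\leq R,\ k\text{ odd}}
 \prob{\phi(\mathbf S_{kc_b})>0\ \big|\ S\subseteq\mathbf S_{kc_b}}\,,
\]
and call $S$ \emph{heavy} if $q(S)\geq\theta_j$. Put $F=q(\emptyset)$. Since
$F\leq R\mu_b\leq2R\delta<\theta_0$, the empty set is not heavy. If
$j\leq j'\leq R$, and $S'$ is a uniformly random superset of $S$ with $j'c_b$
elements, then $\E\,q(S')\leq q(S)$. So Markov's inequality gives
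\begin{equation}\label{eq:markov}
 \prob{S'\mbox{ is heavy}}\leq q(S)/\theta_{j'}\,.
\end{equation}
A \emph{core} of an arc is an inclusion-minimal set of its cells whose union is
heavy. Cores are nonempty. An arc $I$ with $\phi(I)>0$ has $q(I)\geq1$, and hence
has at least one core.

\begin{clm}\label{clm:core}
A given arc of level $b$ has two or more cores with probability at most
$2\cdot4^R\theta R\mu_b$.
\end{clm}

\begin{proof}
Fix two incomparable sets $T$ and $T'$ of cells of the arc, of sizes $j$ and
$j'$, and let $U=T\cap T'$. If both are cores, then $T$ and $T'$ are heavy, and
$U$ is not. There are at most $4^R$ such pairs, so it suffices to bound the
probability of this event by $2\theta F$.

Condition on the vertices in the positions of~$U$. Let $\alpha$ and $\alpha'$ be
the conditional probabilities that $T$ and $T'$, respectively, are heavy. The
other positions still carry a random arrangement. Apply
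Lemma~\ref{lem:perm}(c), taking for $P$ the positions of $T\setminus U$, and for
$Q$ all positions outside~$T'$. By~\eqref{eq:L}, we can take
$t=\lfloor n/L\rfloor-1\geq2/\theta_0^2$. So the conditional probability that
both $T$ and $T'$ are heavy is at most
$\alpha\alpha'+\theta_0\sqrt{\alpha\alpha'}$.

By~\eqref{eq:markov}, we have $\E\,\alpha\leq F/\theta_j$ and
$\E\,\alpha'\leq F/\theta_{j'}$. Hence the second term has expectation at most
$\theta_0F/\theta_1\leq\theta F$. When $U$ is not heavy, \eqref{eq:markov} also
gives $\alpha'\leq\theta_{|U|}/\theta_{j'}$. Since $|U|<\min\{j,j'\}$, we have
$\theta_{|U|}\leq\theta_{\min\{j,j'\}}^3\leq\theta\,\theta_j\theta_{j'}$. So the
first term contributes at most $\theta\,\theta_j\,\E\,\alpha\leq\theta F$.
\end{proof}

Define the \emph{weight} of an arc $I$ to be $\omega(I)=1/|T|$ if $\phi(I)>0$,
the arc has exactly one core $T$, and its middle cell belongs to~$T$. Otherwise
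let $\omega(I)=0$.

Fix a pair $e$ of consecutive positions, that is, an edge of~$H$. Let $X_b^+$ be
the total weight of the arcs of level $b$ that begin directly after $e$, and
$X_b^-$ the total weight of those that end directly before~$e$. The \emph{load}
of $e$ is $X=\sum_b(X_b^++X_b^-)$. Also, let $Z$ be the sum of
$\omega(I)\phi(I)$ over the arcs $I$ of all levels that begin directly after~$e$.

\begin{clm}\label{clm:level}
We always have $X_b^\pm\leq1$. Moreover, $\E X_b^\pm\leq\mu_b$ and
$\E Z\geq(1-\eps)\mu$.
\end{clm}

\begin{proof}
The arcs counted by $X_b^+$ are nested, and are divided into cells in the same
way. A core of one of them is also a core of every longer one. So all those of
positive weight have the same unique core~$T$. Their middle cells are distinct
and belong to~$T$. Thus at most $|T|$ of them have positive weight, and each of
these weights is $1/|T|$. The same holds for $X_b^-$.

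Let $I$ be an arc with $k$ cells. Its demand and its cores are determined by the
unordered collection of the vertex sets in its cells. Given this collection, each
of the $k$ sets is equally likely to be in the middle. So the conditional
expectation of $\omega(I)$ is $1/k$ if $\phi(I)>0$ and the core is unique, and is
$0$ otherwise. Summing over $k$ gives $\E X_b^\pm\leq\mu_b$. By
Claim~\ref{clm:core} and since $\phi\leq2$, it also shows that level $b$
contributes at least
$\mu_b-R\cdot2\cdot(2\cdot4^R\theta R\mu_b)=(1-\eps)\mu_b$ to $\E Z$.
\end{proof}

The next claim says that different levels rarely load the same edge. We write
$y_+$ for $\max\{y,0\}$.

\begin{clm}\label{clm:over}
$\E\,(X-1)_+\leq\eps\mu$.
\end{clm}

\begin{proof}
For numbers $y_i\in[0,1]$ we have $(\sum_iy_i-1)_+\leq\sum_{i<j}y_iy_j$. Indeed,
$\sum_{i<j}y_iy_j-\sum_iy_i+1$ is multilinear, and is nonnegative on $0$-$1$
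vectors. Apply this to the $2B$ variables $X_b^\pm$. The products of their
expectations sum to at most $2\mu^2$, and it remains to bound the covariances. By
Claim~\ref{clm:level}, $\Var X_b^\pm\leq\mu_b$.

Let $b<b'$. The variable $X_b^+$ depends only on the first $Rc_b$ positions
after~$e$. The variable $X_{b'}^+$ is invariant under permutations of the first
$c_{b'}$ positions after $e$, because these form one cell of level~$b'$. Since
$c_{b'}\geq G^{b'-b}Rc_b$, Lemma~\ref{lem:perm}(c) gives
\[
 \Cov(X_b^+,X_{b'}^+)\leq\sqrt2\,G^{-(b'-b)/2}\sqrt{\mu_b\mu_{b'}}\,.
\]
The same bound holds for $X_b^-$ and $X_{b'}^-$.

Now let $b\leq b'$, and take the variables of these levels on opposite sides
of~$e$. The variable of level $b'$ does not depend on a set of at least
$n-L\geq c_B\geq G^{b'-b+1}Rc_b$ positions. This set includes all $Rc_b$
positions on which the other variable depends. So their covariance is at most
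$\sqrt2\,G^{-(b'-b+1)/2}\sqrt{\mu_b\mu_{b'}}$.

For every $d$ we have $\sum_b\sqrt{\mu_b\mu_{b+d}}\leq\mu$. As $G\geq4$, all the
covariances therefore sum to at most
\[
 \sqrt2\,\mu\Big(2\sum_{d\geq1}G^{-d/2}+\sum_{d\in\mathbb Z}G^{-(|d|+1)/2}\Big)
 \leq\frac{7\sqrt2\,\mu}{\sqrt G}\leq\frac{\eps\mu}2\,.
\]
Finally, $2\mu^2\leq4\delta\mu\leq\eps\mu/2$.
\end{proof}

We now let $e$ vary, and write $X(e)$ and $Z(e)$ accordingly. Put
$Y(e)=Z(e)-2(X(e)-1)_+$. Suppose that a multiset $A$ of edges of $H$ meets
$\phi$. Let $a(e)$ be the minimum of $2$ and the multiplicity of $e$ in~$A$. Then
$\phi(I)\leq a(e)+a(e')$ for every arc $I$ with boundary edges $e$ and $e'$.
Multiplying by $\omega(I)$ and summing over all arcs, we obtain
\[
 \sum_eZ(e)\leq\sum_ea(e)X(e)\leq|A|+2\sum_e(X(e)-1)_+\,.
\]
So $|A|\geq\sum_eY(e)$, and the right-hand side does not depend on~$A$.

By Claims~\ref{clm:level} and~\ref{clm:over}, $\E\,Y(e)\geq(1-3\eps)\mu$. By
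Claim~\ref{clm:level}, $Y(e)$ lies in $[-4B,2B]$. It depends only on the $2L$
positions nearest to $e$, and each position lies in $2L$ of these windows.
Lemma~\ref{lem:perm}(b) with $N=n$, $d=2L$, $\Delta=6B$ and $u=\eps\delta n$ now
gives
\[
 \prob{\textstyle\sum_eY(e)\leq(1-3\eps)\mu n-\eps\delta n}
 \leq\exp\big(-\eps^2\delta^2n/(72LB^2)\big)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

Let $d(u,v)$ be the shortest path distance under~$x$. For an order
$\pi=(v_1,\dots,v_n)$ of the vertices, let
\[
 C_\pi(x)=\mathrm{St}(v_1,\dots,v_k)+\sum_{i>k}\ \min_{j<i}d(v_i,v_j)\,,
\]
where $\mathrm{St}(v_1,\dots,v_k)$ is the minimum weight of a tree containing
these $k$ vertices. The Floyd--Warshall recursion computes all distances with
$O(n^3)$ gates. Given the distances, the Dreyfus--Wagner recursion~\cite{DW}
computes $\mathrm{St}$ with $O(3^kn+2^kn^2)$ gates. So each $C_\pi$ needs
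$O(3^kn^2)$ further gates.

The tree and the paths counted by $C_\pi$ form a connected spanning subgraph,
whence $C_\pi(x)\geq\MST_n(x)$. For a spanning tree $T$ with nonnegative edge
weights, let $w(T)$ be its weight, $d_T$ its metric, and
\[
 c_\pi(T)=\sum_{i>k}\ \min_{j<i}d_T(v_i,v_j)\,.
\]
If $T$ is a minimum spanning tree for $x$, then $C_\pi(x)\leq w(T)+c_\pi(T)$.

\begin{lem}\label{lem:order}
There is an $r_0=\frac12\Lambda+O(\sqrt\Lambda)$ such that a uniformly random
order satisfies $\E\,c_\pi(T)\leq r_0\,w(T)$ for every weighted spanning
tree~$T$.
\end{lem}

The lemma implies the theorem by sampling. There are at most $n^{3n}$ spanning
trees with integer edge weights in $[0,n^2]$. For each of them, Markov's
inequality shows that $c_\pi(T)\leq(r_0+1)w(T)$ holds with probability at least
$1/(r_0+1)$. So some set of $O(r_0n\log n)=O(n\log^2n)$ orders contains such an
order for each of these trees. Let $C$ be the minimum of $C_\pi$ over this set.
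Given $x$, take a minimum spanning tree~$T$. If $w(T)=0$, then $C(x)=0$.
Otherwise scale $x$ so that $w(T)=n^2$, and round the weights of $T$ up to
integers. This does not decrease any $c_\pi(T)$, and increases $w(T)$ by less
than~$n$. Hence $C$ achieves the factor $1+(r_0+1)(1+1/n)=r_0+O(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Generate $\pi$ by giving the vertices independent arrival times, uniform in
$[0,1]$. Let $p_0=k/(n\Lambda)$; since $k\geq\ln n\geq\Lambda$, we have
$p_0\geq1/n$. Call a vertex \emph{late} if it arrives after time~$p_0$. With
probability at least $1-1/\Lambda$, at most $k$ vertices are not late, and this
event is independent of~$\pi$. When it occurs, all $v_i$ with $i>k$ are late.

We will choose an earlier \emph{target} for every late vertex other than~$v_1$.
By the above, it is enough to ensure that each edge of $T$ lies on at most
$\frac12\Lambda+O(\sqrt\Lambda)$ of the paths from vertices to their targets, in
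expectation. The additional factor $(1-1/\Lambda)^{-1}$ changes this by $O(1)$.

Root $T$, and list its vertices in depth-first preorder, visiting the children of
each vertex in nondecreasing order of the sizes of their subtrees. The subtree of
a vertex $u$ occupies an interval $I_u$ of the list. We regard the list as
cyclic, with $n$ \emph{gaps} between neighbors.

Put $\Lambda'=\ln(1/p_0)=\Lambda+\ln\Lambda$. Divide $(p_0,1]$ into
$J=\lceil\sqrt{\Lambda'}\rceil$ \emph{epochs} of the form $(p,\beta p]$, where
$\beta=\euler^{\Lambda'/J}\geq2$. Fix an epoch, and let $h=\lceil1/p\rceil\leq n$.
Call $u$ \emph{large} if $|I_u|\geq h$; the root is large. The gap just after the
interval of a large vertex is a \emph{barrier}. The barriers cut the list into
\emph{runs}.

\begin{clm}\label{clm:run}
Every run has at least $h$ vertices.
\end{clm}

\begin{proof}
Let $u$ be the deepest large vertex whose interval ends at the barrier closing
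the run. No child of $u$ is large: otherwise its last child would be large, and
the interval of this child ends at the same barrier. So there is no barrier
inside $I_u$, and the run contains~$I_u$.
\end{proof}

Let $v\neq v_1$ arrive during the epoch. If its run contains an earlier vertex,
the target of $v$ is the nearest such vertex within the run, with ties broken to
the left. We call the stretch of the run from $v$ to its target an \emph{inner
route}. Otherwise, $v$ moves forward along the cyclic list to the first earlier
vertex; this is an \emph{outer route}.

\begin{clm}\label{clm:gap}
In expectation, during the epoch,
\begin{enumerate}[label=\rm(\alph*)]
\item at most $2$ routes pass a given barrier;
\item at most $\frac12\ln\beta+6$ routes pass a given gap;
\item at most $3\beta p$ routes start or end at a given vertex.
\end{enumerate}
\end{clm}

\begin{proof}
Given that $v$ arrives at time $t$, the other vertices are earlier independently
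with probability~$t$. Put $y=1-t$. For each count, we sum the conditional
probabilities over $v$, and then integrate over $t\in(p,\beta p]$.

Fix a gap, and let $v$ be the $j$th vertex before it. For an outer route from $v$
to pass the gap, there must be no earlier vertex between $v$ and the gap, and
none in the run of~$v$. By Claim~\ref{clm:run}, this has probability at most
$y^{\max\{j,h\}-1}$. The sum over $j$ is at most $hy^{h-1}+y^h/t$, and its
integral is at most $1+1/(p(h+1))\leq2$. Inner routes do not pass barriers, so
(a) follows.

Now let the gap lie inside a run, with $z$ vertices of the run to its left. Let
$v$ be the $j$th vertex before the gap, $1\leq j\leq z$. Suppose that an inner
route from $v$ passes the gap, and ends $\ell\geq j$ places to the right of~$v$.
Then the target is earlier than $v$, while the $\ell-1$ vertices between them and
the $\min\{\ell-1,z-j\}$ vertices just left of $v$ are not. This has probability
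at most $ty^{2\ell-2}+ty^{\ell-1+z-j}$. The sum over $j$ and $\ell$ is at most
\[
 \frac{t}{(1-y^2)^2}+zy^{z-1}=\frac1{t(2-t)^2}+zy^{z-1}
 \leq\frac1{4t}+1+zy^{z-1}\,,
\]
and its integral is at most $\frac14\ln\beta+2$. The same bound holds for inner
routes going left. Adding the outer routes gives~(b).

A given vertex starts a route with probability at most $\beta p$. It is the
target of the vertex $\ell$ places away, in a given direction, with conditional
probability at most $ty^{\ell-1}$. These numbers sum to at most $2$ over both
directions, which gives~(c).
\end{proof}

Consider the edge of $T$ joining a vertex $u$ to its parent. It lies on the path
from $v$ to its target only if exactly one of these two vertices is in~$I_u$. In
that case the route starts or ends in $I_u$, and passes one of the two gaps
bounding~$I_u$. We bound the expected number of such routes epoch by epoch.
\begin{itemize}
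\item If $p|I_u|\geq1$, then $u$ is large, and one of the two gaps is a barrier.
 By (a) and (b), the epoch contributes at most $\frac12\ln\beta+8$.
\item If $\beta p|I_u|\leq1$, then by (c) the epoch contributes at most
 $3\beta p|I_u|$. Since $\beta\geq2$, all such epochs together contribute at
 most~$6$.
\item At most one epoch is of neither kind. By (b), it contributes at most
 $\ln\beta+12$.
\end{itemize}
The total is at most
$\frac12\Lambda'+8J+\ln\beta+18=\frac12\Lambda+O(\sqrt\Lambda)$.
\end{proof}

\end{document}
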